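\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ip}[1]{\langle#1\rangle}
\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\veps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\vp}{\varphi}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Rank-one perturbations of quasinilpotent operators]{On quasinilpotent operators without invariant subspaces and their rank-one perturbations}
\author{Claude}
\date{Autonomous unpublished manuscript}

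\begin{abstract}
Tcaciuc asked whether every quasinilpotent operator has a quasinilpotent rank-one perturbation, and whether one such perturbation forces an invariant subspace. We answer both questions negatively, on Hilbert space, and determine exactly which bounds on the powers make one perturbation sufficient. It is sufficient when $\liminf n\norm{T^n}^{1/n}=0$, while there is an operator on $\ell_2$ with $\norm{T^n}\le 1/n!$ which has a quasinilpotent rank-one perturbation and no invariant subspace. More generally, every function analytic on $\C\setminus\{0\}$, vanishing at infinity and with an essential singularity at $0$, is a matrix coefficient of the resolvent of a quasinilpotent operator on $\ell_2$ without invariant subspaces.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{Invariant Subspace Problem} asks whether a bounded operator on an infinite dimensional, separable, complex Banach space must have a non-trivial closed invariant subspace. Enflo \cite{E87} and Read \cite{R84} constructed counterexamples on non-reflexive spaces, and Read \cite{R97} later found a quasinilpotent one on $\ell_1$. A counterexample on Hilbert space appeared in the recent preprint \cite{C26}. Badea \cite{B26a,B26b} made it quasinilpotent, and showed that the norms of its powers can be made as small as one wishes along a subsequence. For versions on $L^p$ see \cite{MG26}.

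Tcaciuc \cite[Theorem 2.3]{T19} proved that a quasinilpotent operator $T$ has an invariant subspace if and only if $T+\alpha F$ is quasinilpotent for some rank-one $F=e^*\otimes f$ and \emph{two} non-zero values of $\alpha$. He observed that when $T$ has no invariant subspace the \emph{weak resolvent}
\begin{equation}\label{weak}
g(\la)=e^*\big((\la I-T)^{-1}f\big)=\sum_{n=0}^\infty \frac{e^*(T^nf)}{\la^{n+1}}
\end{equation}
has an essential singularity at $0$, and applied Picard's Great Theorem. The value which $g$ may omit led him to two questions. Does every quasinilpotent operator have a quasinilpotent rank-one perturbation (Question 1)? Does \emph{one} such perturbation imply the existence of an invariant subspace (Question 2)? Bra\v{c}i\v{c}, Drnov\v{s}ek, Kandi\'c, M\"uller and Peperko \cite{BDKMP} extended part of Tcaciuc's theorem to arbitrary operators. They also showed that the exceptional value cannot occur when $n\norm{T^n}^{1/n}\to0$, and related this to Question 1. An exceptional value does occur in the example of \cite[Section 2]{T19}, but that operator is compact and so has invariant subspaces.

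In Section \ref{one} we show that one perturbation is enough as soon as $\liminf n\norm{T^n}^{1/n}=0$. This is a short refinement of the result of \cite{BDKMP}.

Our main result, Theorem \ref{main}, is prepared in Section \ref{renorm} and proved in Section \ref{examples}. It says that \emph{any} sequence $(a_n)$ with $\abs{a_n}^{1/n}\to0$ and infinitely many non-zero terms has the form $a_n=e^*(T^nf)$ for an operator $T$ on $\ell_2$ without invariant subspaces. Moreover, we can have $\norm{T^n}\le(n+1)b_n$, where $(b_n)$ is any normalized log-concave majorant of $(\abs{a_n})$. Thus the essential singularity is the only restriction which the absence of invariant subspaces places on a weak resolvent. It follows that both questions have negative answers, and that the condition of Section \ref{one} is the exact condition on the powers under which two perturbations can be replaced by one (Corollaries \ref{q2} and \ref{q1}).

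We obtain $T$ by completing the polynomials in a limit of successive norms, a method which goes back to Enflo and Read. The mechanism that excludes invariant subspaces is due to \cite{C26}; we learned it from the accounts in \cite{B26b,MG26}. At each step the space is doubled, polynomials act independently on the two copies, and an averaging argument preserves the earlier estimates. Lemma \ref{link} is an adaptation of \cite[Lemma 2.3]{B26b}. What is new is a doubling step which keeps a prescribed functional bounded and controls all powers of the operator. No result of these preprints is used in our proofs.

In Section \ref{half} we reduce the two exceptional scalars in Tcaciuc's theorem on invariant half-spaces to one, and show that this one can occur.

\section{Invariant subspaces from a single perturbation}\label{one}

Throughout, $X$ is an infinite dimensional complex Banach space, and \emph{invariant subspace} means non-trivial closed invariant subspace. The closed span of a sequence is denoted by $[x_n]$. For non-zero $f\in X$ and $e^*\in X^*$, the operator $x\mapsto e^*(x)f$ is denoted by $e^*\otimes f$. We write $R(\la)=(\la I-T)^{-1}$, and $g$ is the function \eqref{weak}. The following facts are essentially contained in \cite[Section 2]{T19}.

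\begin{lemma}\label{eigen}
Let $T\in\B(X)$ be quasinilpotent and $F=e^*\otimes f$.
\begin{enumerate}
\item A number $\la\ne0$ lies in $\sigma(T+\alpha F)$ if and only if $\alpha g(\la)=1$. In that case $R(\la)f$ and $R(\la)^*e^*$ are eigenvectors, with eigenvalue $\la$, of $T+\alpha F$ and of its adjoint respectively.
\item If $e^*(T^nf)=0$ for all large $n$, then $T$ has an invariant subspace.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\la I-T-\alpha F=(\la I-T)(I-\alpha e^*\otimes R(\la)f)$, and the second factor is invertible exactly when $\alpha g(\la)\ne1$. The eigenvectors are checked by substitution. In (ii), for large $k$ the space $[T^nf]_{n\ge k}$ is mapped into itself by $T$ and lies in $\ker e^*$. If it is zero, then $T$ has an eigenvector.
\end{proof}

\begin{theorem}\label{small}
Let $T\in\B(X)$ satisfy $\liminf_n n\norm{T^n}^{1/n}=0$. Then the following are equivalent:
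\begin{enumerate}
\item $T$ has an invariant subspace.
\item $T+F$ is quasinilpotent for some rank-one operator $F$.
\item $\sigma(T+F)$ is finite for some rank-one operator $F$.
\end{enumerate}
\end{theorem}

\begin{proof}
The hypothesis implies that $T$ is quasinilpotent. If $Y$ is an invariant subspace, take non-zero $f\in Y$ and $e^*\in Y^\perp$. Then $g=0$, and Lemma \ref{eigen} gives (ii). Clearly (ii) implies (iii).

Assume (iii), with $F=e^*\otimes f$. By Lemma \ref{eigen}, the entire function
$$
\Delta(w)=1-we^*\big((I-wT)^{-1}f\big)=1-\sum_{n\ge0}e^*(T^nf)w^{n+1}
$$
has finitely many zeros. Hence $\Delta=P\exp h$, where $P$ is a polynomial with $P(0)=1$ and $h=\sum_{k\ge1}h_kw^k$ is entire. There are arbitrarily large $n$ with $\norm{T^n}\le n^{-n}$. For such $n$ and $\abs w=n/2$,
$$
\norm{(I-wT)^{-1}}=\Big\lVert(I-w^nT^n)^{-1}\sum_{k<n}w^kT^k\Big\rVert\le2(1+n\norm T)^n .
$$
Since $\abs P\ge1$ on large circles, $\re h\le Cn\log n$ on these circles. The Borel--Carath\'eodory inequality $\abs{h_k}\le2r^{-k}\max_{\abs w=r}\re h$ now gives $h_k=0$ for $k\ge2$.

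Suppose that $h_1\ne0$. Then the coefficient of $w^n$ in $\Delta$ is $h_1^nQ(n)/n!$ for a non-zero polynomial $Q$. So $\norm{T^{n-1}}\ge c\abs{h_1}^n/n!$ for some $c>0$ and all large $n$, contrary to the hypothesis. Therefore $\Delta$ is a polynomial, and Lemma \ref{eigen}(ii) gives (i).
\end{proof}

\section{Renormings of a weighted shift}\label{renorm}

In this section we fix positive numbers $(b_n)_{n\ge0}$ such that
\begin{equation}\label{weight}
b_0=1,\qquad b_{n+1}/b_n\ \text{ is non-increasing and tends to }0,
\end{equation}
and complex numbers $(a_n)_{n\ge0}$, infinitely many of them non-zero, with $\abs{a_n}\le b_n$. Put $\omega_n=(n+1)b_n$. Let $W$ be the Hilbert space of formal power series $u=\sum u_nz^n$ with
$$
\norm u^2=\sum_{n\ge0}\abs{u_n}^2\omega_n^2<\infty ,
$$
and let $W_k$ consist of the $u\in W$ with $u_n=0$ for $n<k$. Multiplication by $z$ is a weighted shift $S$ whose weights decrease to $0$. Thus $S$ is compact and quasinilpotent, and $\norm{S^n}=\omega_n$.

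A functional $\psi\in W^*$ has norm $\norm\psi^2=\sum\abs{\psi(z^n)}^2\omega_n^{-2}$. For a polynomial $p$ we write $p\psi$ for the functional $u\mapsto\psi(pu)$. Define $\vp\in W^*$ by $\vp(z^n)=a_n$.

The first lemma is classical (see \cite{S74}); we include the proof.

\begin{lemma}\label{chain}
There is a constant $C$ such that $\norm{uv}\le C\norm u\norm v$ for $u,v\in W$. If $u\in W_k\setminus W_{k+1}$, the polynomial multiples of $u$ are dense in $W_k$. The functionals $p\vp$, $p\in\C[z]$, are dense in $W^*$.
\end{lemma}

\begin{proof}
Fix $k\ge0$. By \eqref{weight},
$$
\frac{\omega_{i+j+k}}{\omega_{i+k}\,\omega_{j+k}}\le\frac1{b_k}\Big(\frac1{i+1}+\frac1{j+1}\Big).
$$
By the Cauchy--Schwarz inequality, the space of series with weights $(\omega_{n+k})_n$ is therefore a Banach algebra in an equivalent norm. The case $k=0$ is the first assertion. This algebra is generated by $1$ and the quasinilpotent element $z$, so every element with non-zero constant term is invertible. Multiplication by $z^k$ maps the algebra isometrically onto $W_k$, and the second assertion follows. Finally, if $u\ne0$ and $\vp(pu)=0$ for all $p$, then $\vp$ vanishes on some $W_k$, which is excluded.
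\end{proof}

Call $\psi\in W^*$ \emph{attainable} if for all $m\ge1$ and $\kappa>0$ there is $v\in z^m\C[z]$ with
$$
\norm{v\vp-\psi}\le\kappa,\qquad \norm{v^l\vp}\le\kappa^l\quad(l\ge2).
$$
Suppose $\psi$ is attainable. Then for all $u\in z\C[z]$, $m\ge1$ and $\theta>0$ there is $v\in z^m\C[z]$ such that
\begin{equation}\label{add}
\norm{(u+v)^l\vp-u^l\vp-l\,u^{l-1}\psi}\le\theta^l\qquad(l\ge1).
\end{equation}
Indeed, $u(S)$ is quasinilpotent, so $\norm{u(S)^n}\le C(\theta/2)^n$ for some $C\ge1$ and all $n\ge0$. With $\kappa=\theta/(2C)$, the left side of \eqref{add} is at most $\sum_{j=1}^l\binom lj\kappa^jC(\theta/2)^{l-j}\le\theta^l$.

\begin{lemma}\label{attain}
Every $\psi\in W^*$ is attainable.
\end{lemma}

\begin{proof}
Let $(A_n)$ be the least log-concave majorant of $1,\abs{a_1},\abs{a_2},\dots$. The graph of $\log A_n$ is the upper boundary of the convex hull of $(0,0)$ and the points $(n,\log\abs{a_n})$ with $n\ge1$, $a_n\ne0$. Since $n^{-1}\log\abs{a_n}\to-\infty$, it has infinitely many vertices. Thus $(A_n)$ satisfies \eqref{weight}, $\abs{a_n}\le A_n\le b_n$, and $A_\nu=\abs{a_\nu}$ for infinitely many $\nu$. Below, $\nu$ runs through these indices. Put $r=A_\nu/A_{\nu-1}$ and $M=A_\nu r^{-\nu}$. Then $r\to0$ as $\nu\to\infty$, and log-concavity gives
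\begin{equation}\label{concave}
A_n\le Mr^n,\qquad A_{n+i}\le A_nA_i\qquad(n,i\ge0).
\end{equation}

The attainable functionals form a closed set. It is therefore enough to show, by induction on $k$, that every functional vanishing on $W_k$ is attainable. For $k=0$ take $v=0$. Assume the claim for $k$, and let $\psi$ vanish on $W_{k+1}$. Put $c=\psi(z^k)$ and, for $\nu\ge k$, let $u=cz^{\nu-k}/a_\nu$. Then
$$
u\vp=\psi-\chi+\xi ,
$$
where $\chi$ vanishes on $W_k$, $\xi(z^i)=0$ for $i\le k$, and $\xi(z^{k+j})=ca_{\nu+j}/a_\nu$ for $j\ge1$. We have $\abs{a_{\nu+j}/a_\nu}\le r^j$, and also
$$
\frac{\abs{a_{\nu+j}/a_\nu}}{\omega_{k+j}}\le\frac{A_{k+j}}{A_k\,\omega_{k+j}}\le\frac1{A_k(k+j+1)} .
$$
By dominated convergence, $\norm\xi\to0$ as $\nu\to\infty$.

By \eqref{concave}, $M\ge1$ and $M\ge A_{2k+2}r^{-2k-2}$. Since $\sum(A_i/\omega_i)^2\le4$, for $l\ge2$ we get
$$
\norm{u^l\vp}\le2\abs c^l\frac{A_{l(\nu-k)}}{A_\nu^l}\le2\abs c^lM^{1-l}r^{-lk}\le2\big(\abs cA_{2k+2}^{-1/2}\,r\big)^l .
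$$

Given $m$ and $\kappa$, we may thus fix $\nu\ge2k+m$ so that $\norm\xi\le\kappa/2$ and $\norm{u^l\vp}\le(\kappa/2)^l$ for all $l\ge2$. By the induction hypothesis $\chi$ is attainable. Choose $v\in z^m\C[z]$ satisfying \eqref{add} for $\chi$, with $\theta=\kappa/2$. Since $z^k$ divides $u$, we have $u\chi=0$. Hence $\norm{(u+v)\vp-\psi}\le\kappa$, and $\norm{(u+v)^l\vp}\le2(\kappa/2)^l\le\kappa^l$ for $l\ge2$.
\end{proof}

Next we find polynomials of arbitrarily high order which $\vp$ sees as idempotents carrying half of its mass. The factorization in the proof resembles the one in the multiplier lemma of \cite{C26} (see \cite[Lemma 3.1]{MG26}).

\begin{lemma}\label{halve}
For all $m\ge1$ and $\kappa>0$ there is $y\in z^m\C[z]$ such that
\begin{equation}\label{idem}
\norm{y^l\vp-\tfrac12\vp}\le2^l\kappa\qquad(l\ge1).
\end{equation}
\end{lemma}

\begin{proof}
Call a polynomial $\Phi(s)=\sum_lc_ls^l/l!$ with $c_0=1$ \emph{good} if for all $m\ge1$ and $\theta>0$ there is $y\in z^m\C[z]$ with $\norm{y^l\vp-c_l\vp}\le\theta^l$ for all $l\ge1$. The constant $1$ is good, as $y=0$ shows.

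Let $\Phi$ be good and $\zeta\in\C$. Choose $u\in z^m\C[z]$ for $\Phi$ with parameter $\theta_1$. By Lemma \ref{attain}, we can choose $v\in z^m\C[z]$ satisfying \eqref{add} with $\psi=\zeta\vp$ and the same parameter. Then
$$
\norm{(u+v)^l\vp-(c_l+\zeta lc_{l-1})\vp}
$$
is at most $2\theta_1$ for $l=1$, and at most $2\theta_1^l+\abs\zeta l\theta_1^{l-1}$ for $l\ge2$. If $\theta_1$ is small enough, it is at most $\theta^l$ for every $l$. Hence $(1+\zeta s)\Phi(s)$ is good. By factoring, every polynomial with constant term $1$ is good.

Now choose $D\ge1$ with $\norm\vp\le2^D\kappa$, and apply this to $\Phi(s)=1+\frac12\sum_{l=1}^Ds^l/l!$ with $\theta=\min(1,\kappa)$. The left side of \eqref{idem} is at most $\kappa$ for $l\le D$, and at most $\kappa+2^{D-1}\kappa$ for $l>D$.
\end{proof}

A norm $N$ on $W$ is \emph{admissible} if it comes from an inner product $\ip{\cdot,\cdot}_N$, is equivalent to $\norm\cdot$, and satisfies
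$$
N(pu)\le\norm{p(S)}\,N(u)\qquad(p\in\C[z],\ u\in W).
$$
We write $\norm\cdot_N$ for the associated norms of operators and functionals. Examples are Rota's norms \cite{Ro60}
$$
\norm u_\rho^2=\sum_{j\ge0}\rho^{-2j}\norm{S^ju}^2\qquad(\rho>0),
$$
which also satisfy $\norm u\le\norm u_\rho$ and $\norm{Su}_\rho\le\rho\norm u_\rho$.

The next proposition is the doubling step. It gives a new norm which almost agrees with the old one on polynomials of low degree, and in which $S$ looks like two copies of its former self.

\begin{proposition}\label{double}
Let $N$ be admissible and $\veps>0$. Let $E$ be the space of polynomials of degree less than $d$ with the norm $N$, let $P$ be the $N$-orthogonal projection onto $E$, and put $S_E=PS|_E$. If $d$ is large enough, then $\norm{S-PSP}_N\le\veps$, and there are an admissible norm $N'$, a polynomial $y$, an integer $m\ge1$ and a linear isometry $J:E\oplus E\to(W,N')$ such that:
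\begin{enumerate}
\item $N'\big(2^{-1/2}J(u,u)-u\big)\le\veps N(u)$ for $u\in E$.
\item $\norm{S-J(S_E\oplus S_E)J^*}_{N'}\le\veps$ and $\norm{Sy(S)-J(0\oplus S_E)J^*}_{N'}\le\veps$.
\item If $u\in E$ and $N(u)=1$, then the $N'$-distances from $u$ to $W_m$ and to the $N'$-orthogonal complement of $W_m$ both exceed $1/2$.
\item $\norm\vp_{N'}\le(1+\veps)\norm\vp_N$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\delta\in(0,1)$ be small. The constants implied by $O(\cdot)$ will depend only on $\norm S$, so $\delta$ can be fixed in advance in terms of $\veps$. Since $S$ is compact and the polynomials are dense, $\norm{S-PSP}_N\le\delta$ for all large $d$. Fix such a $d$. Put $H=(W,N)$ and $\widetilde P=P\oplus P$.

\emph{Step 1: a second variable.} For $q=\sum_lq_l(z)t^l\in\C[z,t]$ define
$$
\Gamma(q)=2^{-1/2}\big(q(z,0),q(z,1)\big)\in H\oplus H,\qquad
\abs q^2=\sum_l16^l\norm{q_l}_\delta^2 .
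$$
Then
\begin{equation}\label{res}
\abs{zq}\le\delta\abs q,\qquad \abs{tq}=4\abs q,\qquad \sum_l2^l\norm{q_l}\le2\abs q .
\end{equation}
For $x=(x_-,x_+)\in E\oplus E$ put $Lx=\sqrt2\,\big(x_-+(x_+-x_-)t\big)$, so that $\Gamma(Lx)=x$. Choose $\la>0$ with $\la\abs{Lx}\le\delta\norm x$ for all $x\in E\oplus E$, and set
$$
[q]=\big(\norm{\Gamma(q)}^2+\la^2\abs q^2\big)^{1/2}.
$$

\emph{Step 2: substituting $y$ for $t$.} Let $D_m$ be the truncation of a series to degrees less than $m$. Since $P$ has finite rank, we can choose $m\ge1$ with $N(Pu-PD_mu)\le\delta\la\norm u$ for all $u\in W$. Let $(e_i)$ be an orthonormal basis of $E$. By Lemma \ref{chain} there are polynomials $p_i$ such that the operator $P'u=\sum_i\vp(p_iu)e_i$ satisfies $\norm{P-P'}_N\le\delta$. Take $y\in z^m\C[z]$ from Lemma \ref{halve}, with $\kappa$ to be specified. Define
$$
\pi(q)=q(z,y(z)),\qquad \beta_-u=2^{-1/2}PD_mu,\qquad \beta_+u=2^{1/2}P'(yu),
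$$
and let $\beta=(\beta_-,\beta_+):W\to E\oplus E$.

Since $D_m\pi(q)=D_mq_0$, we have
$$
N\big(\beta_-\pi(q)-2^{-1/2}Pq(z,0)\big)\le\delta\la\abs q .
$$
By \eqref{idem} and \eqref{res},
\begin{align*}
N\big(\beta_+\pi(q)-2^{-1/2}P'q(z,1)\big)
&\le\sqrt2\sum_{i,l}\big\lvert(y^{l+1}\vp-\tfrac12\vp)(p_iq_l)\big\rvert\\
&\le6\kappa\abs q\sum_i\norm{p_i(S)},
\end{align*}
and similarly
$$
\big\lvert\vp(\pi(q))-\tfrac12\vp\big(q(z,0)+q(z,1)\big)\big\rvert\le2\kappa\abs q .
$$
Hence, if $\kappa$ is small enough, then for all $q$
\begin{equation}\label{sub}
\norm{\beta\pi(q)-\widetilde P\Gamma(q)}\le3\delta[q],\qquad
\abs{\vp(\pi(q))}\le(1+\delta)\norm\vp_N[q].
\end{equation}

\emph{Step 3: the new norm.} Choose $\rho\le\delta$ so small that $\norm{zyv}_\rho\le\delta\norm v_\rho$ for all $v\in W$. Then choose $\Lambda$ so large that
$$
\norm{\beta v}\le\delta\Lambda\norm v_\rho,\qquad \abs{\vp(v)}\le\delta\Lambda\norm\vp_N\norm v_\rho\qquad(v\in W).
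$$
Put $n(q,v)=([q]^2+\Lambda^2\norm v_\rho^2)^{1/2}$ and
$$
N'(u)=\inf\{n(q,v):\ q\in\C[z,t],\ v\in W,\ u=\pi(q)+v\}.
$$
Clearly $N'(u)\le\Lambda\norm u_\rho$. Since $y(S)$ is quasinilpotent, its powers are bounded, so $\norm{\pi(q)}$ is at most a constant multiple of $\abs q$. Therefore $N'$ is equivalent to $\norm\cdot$. As a quotient of an inner product norm, it comes from an inner product. It is admissible because $pu=\pi(pq)+pv$ and $n(pq,pv)\le\norm{p(S)}\,n(q,v)$. Whenever $u=\pi(q)+v$, \eqref{sub} gives
\begin{equation}\label{beta}
\norm{\beta u-\widetilde P\Gamma(q)}\le4\delta\,n(q,v),\qquad
\abs{\vp(u)}\le(1+2\delta)\norm\vp_N\,n(q,v).
\end{equation}
The second inequality proves (iv).

\emph{Step 4: the isometry.} From now on $W$ carries the norm $N'$. Put $\alpha=\pi L:E\oplus E\to W$. Then $\norm\alpha\le1+\delta$, and \eqref{beta} gives $\norm\beta\le1+4\delta$ and $\beta\alpha=I+O(\delta)$. It follows that $\alpha^*\alpha=I+O(\delta)$. Moreover, for unit vectors $x$,
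$$
N'(\beta^*x-\alpha x)^2=N'(\beta^*x)^2+N'(\alpha x)^2-2\re\ip{x,\beta\alpha x}=O(\delta).
$$
So the isometry $J=\alpha(\alpha^*\alpha)^{-1/2}$ satisfies $J=\alpha+O(\delta)$ and $J^*=\beta+O(\sqrt\delta)$. Since $2^{-1/2}\alpha(u,u)=u$ for $u\in E$, we obtain (i).

Let $u\in E$ and $N(u)=1$. The map $\beta_-$ vanishes on $W_m$, and $\beta_-u=2^{-1/2}u+O(\delta)$. Thus the distance from $u$ to $W_m$ is at least $2^{-1/2}-O(\delta)$. The vector $\alpha(0,u)=\sqrt2\,yu$ lies in $W_m$, has norm at most $1+\delta$, and has inner product $2^{-1/2}+O(\delta)$ with $u$. This proves (iii).

For (ii), let the pair $(h,G)$ be either $(z,\,S\oplus S)$ or $(zt,\,0\oplus S)$, where $G$ acts on $H\oplus H$. In both cases
$$
\Gamma(hq)=G\Gamma(q),\quad \abs{hq}\le4\delta\abs q,\quad \norm{\pi(h)v}_\rho\le\delta\norm v_\rho,\quad \norm{G-\widetilde PG\widetilde P}\le\delta .
$$
Given $u=\pi(q)+v$, put $x=\widetilde PG\widetilde P\,\Gamma(q)$. Then
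$$
\pi(h)u-\alpha x=\pi(hq-Lx)+\pi(h)v,\qquad \Gamma(hq-Lx)=(G-\widetilde PG\widetilde P)\Gamma(q),
$$
and $\la\abs{hq-Lx}\le4\delta\la\abs q+\delta\norm x$. Hence $N'(\pi(h)u-\alpha x)=O(\delta)\,n(q,v)$. By \eqref{beta}, $\norm{x-\widetilde PG\beta u}=O(\delta)\,n(q,v)$. Taking the infimum over the decompositions of $u$, we see that multiplication by $\pi(h)$ equals $\alpha\widetilde PG\beta+O(\delta)$, and so equals $J\widetilde PGJ^*+O(\sqrt\delta)$. This is (ii).
\end{proof}

Let $K$ be a compact set of polynomials of bounded degree and let $\mu>0$. We say that $K$ is \emph{$\mu$-linked} for an admissible norm $N$ if there are a number $0\le\eta<\mu/20$ and a finite set $\Q\subset z\C[z]$, with $\norm{p(S)}_N<1$ for $p\in\Q$, such that
\begin{equation}\label{linked}
\begin{split}
\max_{p\in\Q}\re\ip{pv,w}_N\ge{}&\mu\big(1-4N(v-u)^2-4N(w-u')^2\big)\\
&-\eta\big(1+N(v)^2+N(w)^2\big)
\end{split}
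\end{equation}
for all $u,u'\in K$ and all $v,w\in W$.

\begin{lemma}\label{link}
Let $N$ be admissible, and let $E$ and $N'$ be given by Proposition \ref{double}.
\begin{enumerate}
\item The $N$-unit sphere of $E$ is $\mu$-linked for $N'$, for some $\mu>0$.
\item For each fixed $p\in z\C[z]$, $\norm{p(S)}_{N'}\le\norm{p(S)}_N+o(1)$ as $\veps\to0$.
\item Let $K$ be $\mu$-linked for $N$. If $\veps$ is small enough and $d$ is large enough, then $K$ is $\mu$-linked for $N'$, with the same $\mu$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $\Sigma$ be the set of vectors at $N'$-distance at most $1/2$ from the sphere. It is weakly compact. Let $v,w\in\Sigma$. By Proposition \ref{double}(iii), $v\notin W_m$, and $w$ is not orthogonal to $W_m$. By Lemma \ref{chain}, the closure of $\{pv:p\in z\C[z]\}$ contains $W_m$. So there is $p\in z\C[z]$ with $\re\ip{pv,w}_{N'}>0$, and after scaling $\norm{p(S)}_{N'}<1$.

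Since $p(S)$ is compact, $\ip{pv,w}_{N'}$ is jointly weakly continuous on $\Sigma\times\Sigma$. By compactness there are a finite set $\Q$ of such polynomials and $\mu>0$ such that the left side of \eqref{linked}, for $N'$, is at least $\mu$ on $\Sigma\times\Sigma$. Add the zero polynomial to $\Q$ and take $\eta=0$. Then \eqref{linked} holds, because its right side is negative off $\Sigma\times\Sigma$.

(ii) Fix $p_-,p_+\in z\C[z]$ and put $p=p_-+y(p_+-p_-)$. This is a polynomial in $z$ and $zy$, without constant term, whose coefficients depend only on $p_\pm$. Proposition \ref{double}(ii) therefore gives
\begin{equation}\label{split}
\big\lVert p(S)-J\big(p_-(S_E)\oplus p_+(S_E)\big)J^*\big\rVert_{N'}=o(1).
\end{equation}
Also $\norm{p_\pm(S_E)P-p_\pm(S)}_N=o(1)$. Here and below, $o(1)$ is uniform over the objects supplied by the proposition. Taking $p_-=p_+$ proves (ii).

(iii) Let $\Q$ and $\eta$ be as in the definition, and take $d$ so large that $K\subset E$. Put
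$$
\Q'=\{p_-+y(p_+-p_-):p_-,p_+\in\Q\}.
$$
By \eqref{split}, $\norm{p(S)}_{N'}<1$ for all $p\in\Q'$ when $\veps$ is small.

Let $u,u'\in K$ and $v,w\in W$. Write $\sqrt2\,J^*v=(v_-,v_+)$ and $\sqrt2\,J^*w=(w_-,w_+)$. For each sign choose $p_\pm\in\Q$ attaining the maximum in \eqref{linked} for the pair $(v_\pm,w_\pm)$. The corresponding $p\in\Q'$ satisfies
$$
\ip{pv,w}_{N'}=\tfrac12\sum_\pm\ip{p_\pm v_\pm,w_\pm}_N+o(1)N'(v)N'(w).
$$
Since $J$ is an isometry, $\frac12\sum_\pm N(v_\pm)^2\le N'(v)^2$. By Proposition \ref{double}(i),
\begin{align*}
\tfrac12\sum_\pm N(v_\pm-u)^2&\le N'\big(v-2^{-1/2}J(u,u)\big)^2\\
&\le N'(v-u)^2+o(1)\big(1+N'(v)^2\big).
\end{align*}
The same estimates hold for $w$ and $u'$. Averaging the two instances of \eqref{linked}, we obtain \eqref{linked} for $N'$ and $\Q'$, with $\eta+o(1)$ in place of $\eta$.
\end{proof}

\section{Quasinilpotent operators with a prescribed weak resolvent}\label{examples}

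We can now prove our main result.

\begin{theorem}\label{main}
Let $(b_n)$ be positive numbers satisfying \eqref{weight}. Let $(a_n)$ be complex numbers, infinitely many of them non-zero, with $a_n=O(b_n)$. Then there are an operator $T\in\B(\ell_2)$ without invariant subspaces, a vector $f\in\ell_2$ and a functional $e^*\in\ell_2^*$ such that
$$
e^*(T^nf)=a_n\quad\text{and}\quad\norm{T^n}\le(n+1)b_n\qquad(n\ge0).
$$
In particular $T$ is quasinilpotent. Moreover, $\norm{p(T)}\le\norm{p(S)}$ for every polynomial $p$, where $S$ is the weighted shift of Section \ref{renorm}.
\end{theorem}

\begin{proof}
Since $e^*$ can be rescaled, we may assume that $\abs{a_n}\le b_n$. We construct admissible norms $N_n$, starting from $N_0=\norm\cdot$, together with sets $K_j$ and numbers $\mu_j>0$.

Suppose that $N_0,\dots,N_n$ and $K_j,\mu_j$ for $j<n$ have been chosen. Suppose also that, for $j<i\le n$, a finite set $\Q_{j,i}$ shows that $K_j$ is $\mu_j$-linked for $N_i$, and that $\norm{p(S)}_{N_n}<1$ for every $p$ in any of these sets. Apply Proposition \ref{double} to $N_n$, with $\veps\le2^{-n-1}$ and with $d=d_n$ larger than $n$, than all earlier $d_i$, and than $n+\deg p$ for all these $p$. Call the resulting space and norm $E_n$ and $N_{n+1}$, and let $K_n$ be the $N_n$-unit sphere of $E_n$. By Lemma \ref{link}, if $\veps$ is small enough and $d_n$ large enough, the induction hypotheses hold at stage $n+1$ for some $\mu_n>0$.

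By Proposition \ref{double}(i), $\abs{N_{n+1}(u)-N_n(u)}\le2^{-n-1}N_n(u)$ for $u\in E_n$. Hence $N_\infty(u)=\lim_nN_n(u)$ exists for every polynomial $u$ and defines an inner product norm. By polarization there are $\theta_n\to0$ such that
\begin{equation}\label{limit}
\abs{\ip{u,v}_{N_n}-\ip{u,v}_{N_\infty}}\le\theta_nN_\infty(u)N_\infty(v)\qquad(u,v\in E_n).
\end{equation}
The completion $\mathcal H$ of $(\C[z],N_\infty)$ is separable and infinite dimensional, so we may identify it with $\ell_2$. By admissibility, multiplication by $z$ extends to an operator $T$ on $\mathcal H$ with $\norm{p(T)}\le\norm{p(S)}$ for all $p$. In particular $\norm{T^n}\le(n+1)b_n$. In the same way, $\norm{p(T)}\le1$ for $p$ in any of the sets $\Q_{j,i}$. By Proposition \ref{double}(iv) the norms $\norm\vp_{N_n}$ are bounded, so $\vp$ extends from $\C[z]$ to a functional $e^*\in\mathcal H^*$. With $f=1$ we have $e^*(T^nf)=a_n$.

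Let $\xi,\zeta\in\mathcal H$ be unit vectors. By \eqref{limit} and density, there are $j$ and $u,u'\in K_j$ within $1/8$ of $\xi$ and $\zeta$ respectively. Choose polynomials $v,w$ in the unit ball of $\mathcal H$ within $\min(1/16,\mu_j/100)$ of $\xi$ and $\zeta$ respectively. Take $n$ larger than $j$, $\deg v$ and $\deg w$, and so large that
$$
N_n(v-u),\ N_n(w-u')\le\tfrac14,\qquad N_n(v),\ N_n(w)\le2,\qquad\theta_n\le\mu_j/100 .
$$
By \eqref{linked} there is $p\in\Q_{j,n}$ with
$$
\re\ip{pv,w}_{N_n}\ge\frac{\mu_j}2-\frac{9\mu_j}{20}=\frac{\mu_j}{20}.
$$
Both $pv$ and $w$ lie in $E_n$, and $\norm{p(T)}\le1$. Hence \eqref{limit} gives
$$
\re\ip{p(T)\xi,\zeta}\ge\frac{\mu_j}{20}-\theta_n-\frac{2\mu_j}{100}>0 .
$$
Thus no unit vector is orthogonal to the orbit of $\xi$. Every non-zero vector is therefore cyclic, and $T$ has no invariant subspace.
\end{proof}

\begin{remark}\label{factor}
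The factor $n+1$ cannot be replaced by a constant. Suppose that $T\in\B(X)$, $e^*(T^nf)=b_n$ for all $n$, and $\norm{T^n}\le Cb_n$ for infinitely many $n$. Along these $n$, the functionals $T^{*n}e^*/b_n$ have a weak$^*$ cluster point $x^*$. By \eqref{weight}, $x^*(f)=1$ and $x^*(T^jf)=0$ for $j\ge1$. So $T$ has an invariant subspace by Lemma \ref{eigen}(ii).
\end{remark}

Our first corollary is a converse to the key step in Tcaciuc's proof.

\begin{corollary}\label{all}
Let $g$ be analytic on $\C\setminus\{0\}$ and vanish at infinity. Then the following are equivalent:
\begin{enumerate}
\item $g$ has the form \eqref{weak}, with $f\ne0$ and $e^*\ne0$, for a quasinilpotent operator $T\in\B(\ell_2)$ without invariant subspaces.
\item $g$ has an essential singularity at $0$.
\end{enumerate}
Consequently, every compact set $Z\subset\C$ which contains $0$ and has no non-zero accumulation point equals $\sigma(T+F)$ for some such $T$ and some rank-one $F$.
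\end{corollary}

\begin{proof}
Lemma \ref{eigen}(ii) shows that (i) implies (ii). Assume (ii), and write $g(\la)=\sum a_n\la^{-n-1}$. Then $\abs{a_n}^{1/n}\to0$, and infinitely many $a_n$ are non-zero. Put $r_k=\sup_{n\ge k}\abs{a_n}^{1/n}$ and $b_n=r_1\cdots r_n$. Then \eqref{weight} holds and $\abs{a_n}\le b_n$ for $n\ge1$, so Theorem \ref{main} applies.

For the last assertion, Weierstrass's theorem gives a transcendental entire function $\Delta$ with $\Delta(0)=1$ whose zeros are the reciprocals of the non-zero points of $Z$. Take $g(\la)=1-\Delta(1/\la)$ and use Lemma \ref{eigen}(i). The point $0$ lies in $\sigma(T+F)$ because the essential spectrum is $\{0\}$.
\end{proof}

The next corollary answers Question 2 of \cite{T19} and shows that Theorem \ref{small} is optimal.

\begin{corollary}\label{q2}
There are $T\in\B(\ell_2)$ and a rank-one operator $F$ such that $\norm{T^n}\le1/n!$ for all $n$, $T-F$ is quasinilpotent, and $T$ has no invariant subspace. Consequently, for positive numbers $(\gamma_n)_{n\ge1}$ the following are equivalent:
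\begin{enumerate}
\item $\liminf_nn\gamma_n^{1/n}=0$.
\item On every $X$, each quasinilpotent $T$ which satisfies $\norm{T^n}\le\gamma_n$ for all $n\ge1$ and has a quasinilpotent rank-one perturbation has an invariant subspace.
\item The assertion in (ii) holds for $X=\ell_2$.
\end{enumerate}
\end{corollary}

\begin{proof}
Apply Theorem \ref{main} with $a_n=b_n=1/(n+1)!$, and put $F=e^*\otimes f$. Then $\norm{T^n}\le1/n!$, and $g(\la)=\exp(1/\la)-1$, the function in the example of \cite[Section 2]{T19}. It omits the value $-1$, so $T-F$ is quasinilpotent by Lemma \ref{eigen}.

By Theorem \ref{small}, (i) implies (ii), which implies (iii). If (i) fails, there is $c>0$ with $\gamma_n\ge c^n/n!$ for all $n\ge1$. Then $cT$ shows that (iii) fails.
\end{proof}

Finally we answer Question 1 of \cite{T19}. A negative answer can also be obtained by combining Theorem \ref{small} with \cite[Theorem A(d)]{B26b}, which controls a subsequence of the powers. Theorem \ref{main} controls all of them.

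\begin{corollary}\label{q1}
For any positive numbers $(\gamma_n)_{n\ge1}$ there is a quasinilpotent $T\in\B(\ell_2)$ without invariant subspaces such that $\norm{T^n}\le\gamma_n$ for all $n\ge1$, and $\sigma(T+F)$ is infinite for every rank-one operator $F$.
\end{corollary}

\begin{proof}
Choose $(b_n)$ satisfying \eqref{weight} with $(n+1)b_n\le\min(\gamma_n,n^{-2n})$ for $n\ge1$. Apply Theorem \ref{main} with $a_n=b_n$, and then Theorem \ref{small}.
\end{proof}

\section{Invariant half-spaces and the exceptional scalar}\label{half}

A \emph{half-space} is a closed subspace of infinite dimension and infinite codimension. Let $T$ be quasinilpotent with $\sigma_p(T)=\sigma_p(T^*)=\emptyset$, and let $F$ have rank one. By \cite[Theorem 3.3]{T19}, $T+\alpha F$ has an invariant half-space for all $\alpha\ne0$ with at most two exceptions. An elementary argument removes one of the exceptions, and our construction shows that the other cannot be removed.

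\begin{theorem}\label{halfspace}
Let $T\in\B(X)$ be quasinilpotent with $\sigma_p(T)=\sigma_p(T^*)=\emptyset$, and let $F$ have rank one. Then $T+\alpha F$ has an invariant half-space for all $\alpha\ne0$ with at most one exception. On $\ell_2$ there is such a pair for which the exception occurs, and the exceptional operator has no invariant subspace at all.
\end{theorem}

\begin{proof}
Write $F=e^*\otimes f$. If $e^*(T^nf)=0$ for all $n\ge k$, we argue as in \cite{T19}. The space $[T^nf]_{n\ge k}$ is non-zero, lies in $\ker F$, and is invariant for every $T+\alpha F$. It is a half-space because neither $T$ nor $T^*$ has an eigenvalue.

Otherwise $g$ has an essential singularity at $0$. By Picard's theorem, for all $\alpha\ne0$ with at most one exception there are distinct $\la_1,\la_2,\dots$ with $\alpha g(\la_n)=1$. Let $x_n$ and $x_n^*$ be the corresponding eigenvectors of $T+\alpha F$ and of its adjoint, given by Lemma \ref{eigen}. Each of the two sequences is linearly independent, and $x_i^*(x_j)=0$ for $i\ne j$. So $[x_{2n}]$ is an invariant half-space.

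Now let $T$ and $F$ be the pair constructed in Corollary \ref{q2}, and put $T_0=T-F$. Then $T_0$ is quasinilpotent and $T_0+F$ has no invariant subspace. It remains to show that $T_0$ and $T_0^*$ are injective. If one of them is not, then, since $T$ and $T^*$ are injective, either $f$ is in the range of $T$ or $e^*$ is in the range of $T^*$. In both cases Theorem \ref{main} and Lemma \ref{chain} give constants $C,C'$ such that
$$
\abs{e^*(p(T)f)}\le C\norm{Tp(T)}\le C\norm{Sp(S)}\le C'\norm{zp}
$$
for all polynomials $p$. Here the weights of $W$ are $\omega_n=1/n!$. For $p=\sum_{n<k}(n+1)!\,z^n$ the inequality reads $k\le C'\sqrt k$, which is false for large $k$.
\end{proof}

\section{Open questions}

Remark \ref{factor} shows that some unbounded factor is needed in the estimate of Theorem \ref{main}, but we have not determined the smallest one.

\medskip
\noindent\textbf{Question A.} For which sequences $s_n\to\infty$ does Theorem \ref{main} remain true with the estimate $\norm{T^n}=O(s_nb_n)$?
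\medskip

Our operators are built around a given weak resolvent, so the method does not find perturbations of an operator fixed in advance. In particular it leaves open the test case suggested in \cite{T19}.

\medskip
\noindent\textbf{Question B.} Does Read's operator \cite{R97} have a quasinilpotent rank-one perturbation?

\end{document}
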